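# A proof of Shermer's conjecture for orthogonal art galleries with holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every orthogonal polygon with $n$ vertices and $h$ holes can be guarded by $\lfloor (n+h)/4\rfloor$ of its vertices, as conjectured by Shermer in the 1980s. The bound holds even for rectangular visibility, and it is attained for all $h$ and all even $n\ge 7h+4$. It also improves the best bound independent of $h$ from $(17n-8)/52$ to $(5n-4)/16$.

## 1. Introduction

An *orthogonal polygon with $h$ holes* is a compact connected region $P$ bounded by $h+1$ disjoint simple closed polygons whose edges are alternately horizontal and vertical. Let $n$ be its total number of vertices. A point $v$ *sees* $p$ if the segment $vp$ lies in $P$. It *r-sees* $p$ if the whole (possibly degenerate) axis-parallel rectangle spanned by $v$ and $p$ lies in $P$.

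For $h=0$, Kahn, Klawe and Kleitman [7] proved that $\lfloor n/4\rfloor$ vertex guards suffice. Győri and Mezei [4] derived the corresponding theorem for mobile guards from a partition theorem, and pointed to polygons with holes as the next problem. With holes, sharp bounds are known for guards placed anywhere ($\lfloor n/4\rfloor$, Hoffmann [5]) and for mobile guards ($\lfloor(3n+4h+4)/16\rfloor$, Győri, Hoffmann, Kriegel and Shermer [3]). The problem for vertex guards has remained open.

**Shermer's conjecture** (see [9, Chapter 5] and [10]). *$\lfloor (n+h)/4\rfloor$ vertex guards always suffice.*

The best previous results were the following.

- $\lfloor (n+2h)/4\rfloor$ vertex guards suffice (O'Rourke [9]).
- $\lfloor (17n-8)/52\rfloor$ vertex guards suffice (Michael and Pinciu [8]). This improved the bound $\lfloor n/3\rfloor$ of Hoffmann and Kriegel [6].
- The conjecture holds for $h\le 2$ (Aggarwal [1]), and when $P$ has a convex quadrangulation whose dual graph is a cactus (Żyliński [12]).

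We prove the conjecture in a stronger form.

**Theorem 1.** *Every orthogonal polygon $P$ with $n$ vertices and $h$ holes has four sets of vertices $G_1,\dots,G_4$ with*
$$|G_1|+|G_2|+|G_3|+|G_4|\le n+h$$
*such that, for each $i$, every point of $P$ is r-seen by a vertex in $G_i$. In particular, $\lfloor (n+h)/4\rfloor$ vertex guards suffice.*

**Corollary 2.**

(a) *$\lfloor(5n-4)/16\rfloor$ vertex guards suffice, whatever the number of holes.*

(b) *For every $h\ge0$ and every even $n\ge 7h+4$, the number of vertex guards needed in the worst case is exactly $\lfloor (n+h)/4\rfloor$.*

Part (a) follows from $n\ge4h+4$. Examples attaining Shermer's bound are known [10]; Section 7 gives explicit ones for part (b). Hoffmann's separate conjecture that $\lfloor 2n/7\rfloor$ vertex guards suffice [10] follows when $h\le n/7$. We do not settle it for larger $h$.

**Method.** As in [7] and [12], and ultimately following Fisk [2], we four-colour a quadrangulation. We construct one in which the diagonals correspond bijectively to the reflex vertices. This forces it to split into *junctions*, each with at most one cycle, joined by strips of quadrilaterals. We colour one junction at a time, paying for at most one extra guard per hole. The proof is self-contained.

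## 2. A quadrangulation

We may assume that the vertical edges of $P$ have distinct $x$-coordinates. To see this, move them slightly to obtain such polygons converging to $P$, and pass to a subsequence on which the four sets are the same. An interior point of $P$ lies in almost all of these polygons, so in the limit it is r-seen from each set. The set of points r-seen from a vertex is closed, so boundary points are covered too.

A *quadrangulation* of $P$ divides it into topological quadrilaterals (*quads*) by non-crossing curves (*diagonals*) that join vertices of $P$ through its interior. Diagonals need not be straight. The quad corners at a vertex form a linearly ordered *fan*, running from one edge of $P$ to the other. The dual graph has a node for each quad and an edge for each diagonal. It is a deformation retract of $P$, so it is connected and has cycle rank $h$.

**Proposition 3.** *$P$ has a quadrangulation with these properties.*

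- **(Q1)** *The four vertices of each quad lie in an axis-parallel rectangle contained in $P$, and these rectangles cover $P$.*
- **(Q2)** *In each quad, two opposite sides can be labelled H and the other two V, so that every diagonal is labelled H in one of its quads and V in the other.*
- **(Q3)** *The diagonals can be oriented so that each reflex vertex is the tail of exactly one diagonal, and no convex vertex is a tail.*

*Proof.* At each reflex vertex $w$, extend the vertical edge into $P$ until it hits a horizontal edge. Call this segment the *cut* of $w$, and its other end the *foot*. The cuts are disjoint and divide $P$ into rectangles, called *cells*. Each vertical side of a cell is of one of two kinds:

(a) a single cut, with a strictly taller cell across it;

(b) a vertical edge of $P$ together with at most two cuts, with strictly shorter cells across them.

Each cut is a side of kind (a) of exactly one cell.

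Order the cells by height, breaking ties arbitrarily. Suppose the top or bottom side of a cell $R$ lies on the horizontal edge $f$. Let $I(R,f)$ be the maximal interval of $f$ that contains this side and is covered by sides of cells $R'\succeq R$.

Deleting the side of $R$ from $I(R,f)$ leaves at most two intervals, its left and right *remainders*. Each remainder has the form $I(R',f)$, where $R'$ is the least cell along it. Thus the intervals on $f$ form a binary tree with root $f$ (a Cartesian tree [11]), and every other interval is a remainder exactly once.

If the right side of $R$ has kind (b), neither of the two intervals of $R$ has a right remainder. If it has kind (a), exactly one does, namely the interval containing the foot of the cut. The same holds on the left.

For each interval, draw an arc joining its ends just outside $P$, with nested intervals receiving nested arcs. Enlarge $P$ by the thin regions between the horizontal edges and their outermost arcs. Enlarge each cell $R$ by two regions, each bounded by a horizontal side of $R$, the arc of the corresponding interval, and the arcs of its remainders. The enlarged cells tile the enlarged polygon.

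Now contract each cut to its reflex vertex. A cut meets the boundary of the enlarged polygon only at that vertex. So the result is homeomorphic to $P$, with each vertex corresponding to itself.

Each enlarged cell $R$ becomes a quad. Its two H sides are the arcs of its two intervals. Each of its V sides is the arc of a remainder in case (a), or a vertical edge of $P$ in case (b). The diagonals are exactly the arcs of remainders, which gives (Q2). The diagonal arising from a side of kind (a) has the vertex of that cut as one end. Orienting it away from this vertex gives (Q3).

For (Q1), extend $R$ horizontally to a rectangle $R^*$ that spans both of its intervals. All cells along these intervals are at least as tall as $R$, so $R^*\subseteq P$. An end of $I(R,f)$ is either an end of $f$ or the foot of a cut. In the second case the cut is a whole side of a cell preceding $R$, so its length is at most the height of $R$. In both cases the corresponding vertex lies in $R^*$. ∎

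We fix this quadrangulation. By (Q1), any set of vertices that meets every quad r-sees all of $P$.

## 3. Colourings and their cost

The colours are the elements of $\mathbb K=\mathbb Z_2^2$. A *colouring* assigns the four colours bijectively to the corners of each quad. Different corners at the same vertex may receive different colours.

The *pair* of a side of a quad is the set of its two colours. The *type* of the side is their sum, one of the three nonzero elements of $\mathbb K$. We use these elementary facts.

- Opposite sides have complementary pairs and equal types. Adjacent sides have different types.
- Pairs of different types share exactly one colour. Pairs of the same type are equal or disjoint.
- Adding $t\in\mathbb K$ to all colours fixes a pair of type $\alpha$ if $t\in\{0,\alpha\}$, and complements it otherwise.

A diagonal is *loose* if one of its ends meets no other diagonal. It is *switchable* if, in one of its two quads, it is adjacent to a side that is an edge of $P$. A switchable diagonal is *switched* if its two quads give it the same pair in opposite orders.

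For a diagonal $e$, let $A$ and $B$ be its pairs in its two quads. Let $d(e)$ be the number of ends of $e$ at which the two quads disagree. Define
$$
\operatorname{cost}(e)=\begin{cases}2-|A\cap B|&\text{if $e$ is loose,}\\ 1&\text{if $e$ is switched and not loose,}\\ d(e)&\text{otherwise.}\end{cases}
$$
In every case $\operatorname{cost}(e)\le d(e)$.

**Lemma 4.** *A colouring of total cost $c$ yields four sets of vertices, each meeting every quad, of total size at most $n+c$.*

*Proof.* Split each fan into maximal runs of corners of equal colour. There are $n+\sum_e d(e)$ runs. For each run, place a guard of its colour at its vertex. Every quad now has guards of all four colours.

For each diagonal $e$, we remove $d(e)-\operatorname{cost}(e)$ guards, all at one end of $e$.

If $e=xy$ is loose and $y$ meets no other diagonal, remove each guard at $y$ whose colour occurs on one of the two corners at $x$ next to $e$. The numbers of colours next to $e$ at $x$ and at $y$ add up to $2+d(e)$. So the number of guards removed is $2+d(e)-|A\cup B|=d(e)-\operatorname{cost}(e)$.

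If $e$ is switched and not loose, take a corner between $e$ and an edge of $P$. It is a run by itself. Remove its guard.

In both cases every quad of a removed run has $e$ as a side, and there is a run of the same colour next to $e$ at its other end. That run is not removed, because a run removed on account of a diagonal is next to no other diagonal. So every quad still has guards of all four colours. ∎

Theorem 1 therefore follows from the next statement, which we prove in Sections 4–6.

**Proposition 5.** *There is a colouring of cost at most $h$.*

## 4. Junctions and lanes

A quad is *bent* if two adjacent sides are diagonals. A diagonal is *internal* if it is not loose and both of its quads are bent. A *junction* is a component of the subgraph of the dual graph formed by the bent quads and the internal diagonals.

A *cross* is a quad whose four sides are all diagonals. In every other bent quad, fix one side that is an edge of $P$ and call it the *wall*. A side of a bent quad that is neither a wall nor an internal diagonal is a *port*.

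In each bent quad, draw the two midlines joining opposite sides. Join these midlines across internal diagonals. The resulting curves are the *lanes*. Each end of a lane is on a wall or a port. In a quad with a wall, the lane that ends on the wall is a *child* of the other lane, which is its *parent*.

**Lemma 6.** *A junction is either a tree with at most one cross, or has exactly one cycle and no cross.*

*Proof.* Suppose the junction has $j$ quads, $i$ internal diagonals and $x$ crosses. Glue its quads along the internal diagonals only. Mark the edges of the resulting surface that come from diagonals. There are $i$ internal marked edges and, say, $p$ others.

A bent quad with $k$ marked sides has $k-1$ corners between two marked sides, except that a cross has $k$. In total there are $2i+p-j+x$ such corners.

A vertex of the surface that meets $k\ge1$ marked edges has $k-1$ such corners, since only the first and last edges of its fan can be unmarked. Hence the number of vertices meeting marked edges is
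$$2(i+p)-(2i+p-j+x)=p+j-x.$$
By (Q3), the $i+p$ marked edges have distinct tails. Therefore $i+x\le j$. Since $i\ge j-1$, the lemma follows. ∎

Suppose a junction has a cycle. Call the diagonals on the cycle *rungs*. A quad of the cycle is *straight* if its two rungs are opposite, and *turning* otherwise.

**Lemma 7.** *The turning quads divide the cycle into stretches, at least four of which contain a straight quad.*

*Proof.* Draw the cycle as a simple closed curve $\Gamma$ in $P$. Suppose it passes through $s$ straight quads, $a$ turning quads with one corner inside $\Gamma$, and $b$ turning quads with three corners inside. There are $s+a+b$ rungs.

Suppose that $k$ holes, $q$ quads, $d$ diagonals and $m$ vertices lie entirely inside $\Gamma$, and that $r$ of these vertices are reflex. Then
$$2r=m+4k,\qquad m+2d+(s+a+b)=4q+2s+a+3b,\qquad q+k-d=1.$$
The first identity holds because each hole has four more reflex than convex vertices. The second counts the corners inside $\Gamma$ in two ways. The third is Euler's formula for the complex formed by these vertices, edges, quads and holes, onto which the disc bounded by $\Gamma$ deformation retracts.

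Together they give $r-d=s/2+b+2$. By (Q3), this is the number of rungs whose tail is inside $\Gamma$.

A straight quad is bent and is not a cross. So it has exactly one diagonal side besides its rungs, which we call its *stem*. A stem is not loose, so different straight quads have different stems: a common stem would create a second cycle in the junction. Let $s_{\rm in}$ and $s_{\rm out}$ count the stems inside and outside $\Gamma$.

As we travel round $\Gamma$, the inside end of the rung changes $s+b$ times, and $s+b>0$ because a fan does not close up. So there are at most $s+b$ inside ends. They include the tails of all inside stems. Tails are distinct, so
$$(s/2+b+2)+s_{\rm in}\le s+b,\qquad\text{that is,}\qquad s_{\rm out}-s_{\rm in}\ge4.$$

Two adjacent straight quads have their stems on opposite sides of $\Gamma$, since otherwise the rung between them would be loose. So turning quads exist, and each stretch contributes at most $1$ to $s_{\rm out}-s_{\rm in}$. ∎

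In particular, no lane is closed. The *lane graph* $X$ of a junction has a vertex for each lane and an edge for each quad, joining the lanes that cross there. It is connected, with $2j-i$ vertices and $j$ edges.

If the junction is a tree, then so is $X$. Otherwise $X$ has exactly one cycle $Z$, formed by the lanes of the stretches. These lanes are distinct, because a lane that leaves the cycle of the junction cannot return to it.

## 5. Reduction to one junction

A quad that is not bent has at most two diagonal sides, and if it has two they are opposite. If no quad is bent, the quads therefore form one strip. If the strip is closed, its length is even by (Q2). In either case, alternating complementary pairs along the strip gives a colouring of cost $0$. So assume that junctions exist.

Start at a port that is a diagonal and follow the strip of non-bent quads behind it. If the strip ends at an edge of $P$, it can be coloured at no cost, and we ignore it. Otherwise it reaches another port after $\ell\ge0$ quads, and we call it a *link* of length $\ell$. A link of length $0$ is a loose diagonal.

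Write $A^{(\ell)}$ for the pair $A$ complemented $\ell$ times. If the two ports of a link have pairs $A$ and $B$, define the *cost of the link* to be
$$2-|A^{(\ell)}\cap B|.$$
This is $1$ if the two types differ, and $0$ or $2$ if they are equal.

The quads of a link can be coloured so that its diagonals cost at most this amount. For $\ell=0$ this is the definition of the cost of a loose diagonal. For $\ell\ge1$, make the colours agree across all diagonals but the last, and order the final pair $A^{(\ell)}$ to match $B$ as well as possible.

By (Q2), links have the following property.

**(P)** *The two ports of a link have the same label, H or V, exactly when its length is odd.*

For the induction, define a *network* to be a nonempty set of our junctions together with abstract links, subject to three conditions:

- each link has a length and joins two ports, with no port used twice, and (P) holds;
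- the junctions and links form a connected graph;
- the lanes and links are drawn in the plane, and the only crossings are those of two lanes in a quad.

Put $\varepsilon_J=1$ if the junction $J$ has a cycle, and $\varepsilon_J=0$ otherwise. The *rank* of a network is
$$\mu=\#\text{links}-\#\text{junctions}+1+\sum_J\varepsilon_J.$$
The network of $P$ has rank $h$.

A colouring of a junction is *regular* if, at every internal diagonal, either the two quads agree or the diagonal is switched. In a regular colouring, all sides met by a lane have the same type, called the *type of the lane*, and the pairs alternate along the lane. The cost of a regularly coloured network is the number of switched internal diagonals plus the costs of the links.

A *loop* of $J$ is a link with both ports in $J$. A port of $J$ is *external* if it is linked to another junction, and a lane is *external* if it ends on such a port.

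**Lemma 8.** *Let $J$ be a junction whose deletion leaves the network connected or empty, and suppose $J$ has $L$ loops. Then $J$ has a regular colouring such that:*

(a) *the number of switched internal diagonals plus the cost of the loops is at most $L+\varepsilon_J$;*

(b) *if there are external lanes, then one of them, the* leader*, has a type that no other external lane has.*

*Proof of Proposition 5, assuming Lemma 8.* We show by induction on the number of junctions that every network has a regular colouring of cost at most its rank $\mu$. For one junction this is Lemma 8(a).

Otherwise choose $J$ whose deletion leaves the network connected, and colour it by Lemma 8. Let $p$ be the leader and let $k$ be the number of external ports of $J$. Put $t=1$ if both ends of $p$ are external ports, and $t=0$ otherwise.

Delete $J$ and its links. If $t=1$, keep $p$ and its two links as one new link, whose length is the sum of their lengths and the number of quads on $p$. Property (P) is preserved by (Q2). The new network has rank
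$$\mu'=\mu-L-\varepsilon_J-(k-1-t).$$
By induction, colour it at cost at most $\mu'$.

Permuting the four colours on $J$ preserves regularity, (a) and (b). Fix an external port of $p$. Exactly four permutations give its link cost $0$. Apply one of these four uniformly at random. If $t=1$, the other link at $p$ then costs exactly what the merged link did.

Each of the remaining $k-1-t$ external ports has a type different from that of $p$. Its pair therefore contains any given colour with probability $1/2$, so its link has expected cost $1$. Hence some choice has total cost at most
$$\mu'+L+\varepsilon_J+(k-1-t)=\mu.\qquad∎$$

## 6. Proof of Lemma 8

If a loop joins the two ends of one lane, then (Q2) and (P) show that its length plus the number of quads on the lane is even. It therefore costs $0$ in every regular colouring. We ignore such loops from now on.

We first assign types to the lanes so that crossing lanes have different types. Each quad then has four colourings with these types, and they are translates of one another. At an internal diagonal $e$, the colours from its two quads differ by a constant $\delta(e)\in\mathbb K$. Agreement means $\delta(e)=0$, and switching means that $\delta(e)$ is the type of $e$.

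If $J$ is a tree, the values $\delta(e)$ can be prescribed arbitrarily. If $J$ has a cycle, they can be prescribed subject only to
$$\sum_{\text{rungs }e}\delta(e)=\eta,\tag{1}$$
where $\eta\in\mathbb K$ depends only on the types.

**The greedy rule.** When a lane receives its type, it must avoid:

- the types of the already typed lanes that cross it;
- the types of the already typed lanes joined to it by loops;
- the type of the leader, if the lane is external.

If it is external and there is no leader yet, it becomes the leader.

Each end of the lane accounts for at most one restriction: a parent, a loop, or the leader. Every other restriction comes from a child or from the other lane at a cross. A type is available whenever there are at most two restrictions.

If $J$ is a tree without a cross, type parents before children and set $\delta=0$. Every loop costs $1$, and the lemma holds.

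In the remaining cases we define a *core* $C$ of lanes.

- If $J$ has a cycle, let $C=Z$.
- If $J$ has a cross $q_0$, let $y,y'$ be its lanes. Let $N$ be the set of parents of $y$ that cross $y$ in a quad next to $q_0$. Define $N'$ in the same way for $y'$. Let $C=\{y,y'\}\cup N\cup N'$.

In both cases $C$ is connected in $X$, has at least two lanes, and contracting it turns $X$ into a tree. A *core loop* is a loop joining two lanes of $C$.

### 6.1. Extending from the core

**Claim 9.** *Suppose $C$ has been typed so that crossing lanes differ, and so that $C$ has a leader if it has external lanes. Then the typing extends to $J$, with crossing lanes different and with (b) satisfied, in such a way that the following holds.*

*Any regular colouring with these types in which only rungs are switched can be modified, without changing the types or the costs of core loops, so that the number of additional switches plus the cost of the non-core loops is at most the number of non-core loops.*

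*Proof.* Let $W$ be the set of lanes outside $C$ that have a descendant in $C$. For $u\in W$, the unique path in $X$ from $u$ to $C$ starts with a child $c(u)\in W\cup C$. All other neighbours of $u$ are farther from $C$.

Type $W$ greedily in order of increasing distance from $C$. A lane $u$ has one restriction from $c(u)$ and at most one from each port. If it has three distinct restrictions, one of them comes from a loop to an earlier lane. Disregard that loop and call it $\lambda_u$.

Then type all remaining lanes greedily, parents before children. Their children are not in $W\cup C$, so each has at most two restrictions. Now (b) holds, and every non-core loop other than the loops $\lambda_u$ costs $1$.

For $u\in W$, let $q_u$ be the quad where $u$ crosses $c=c(u)$, and let $e_u$ be the side opposite its wall. The lane $c$ has another crossing, so $e_u$ is internal. Let $q'$ be the quad across $e_u$.

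The quad $q'$ is not a cross, since otherwise $u\in C$. Nor does $c$ end on the wall of $q'$. If it did, $c$ would have exactly two neighbours in $X$, both parents. Such a lane of $W\cup C$ must lie on $Z$, and then $u\in Z$ as well.

So $c$ is the parent in $q'$. It follows that $e_u$ is switchable, and that different lanes $u$ give different diagonals $e_u$. Moreover, $e_u$ is not a rung, since otherwise the cycle would turn in $q_u$ and $u$ would lie on $Z$.

Thus $e_u$ is a bridge of $J$. Let $F_u$ be the part of $J$ on the side of $q_u$. Every port in $F_u$ belongs to $u$ or to a lane that $u$ separates from $C$ in $X$. In particular, no lane typed before $u$ has a port in $F_u$.

Now go through $W$ in the order in which it was typed. If $\lambda_u$ exists and costs $2$, add the type of $c(u)$ to all colours in $F_u$. This switches $e_u$. Since $u$ and $c(u)$ have different types, it also complements the pairs at the ports of $u$, so $\lambda_u$ now costs $0$. Core loops and the loops $\lambda_v$ of earlier lanes are unaffected. Hence each $\lambda_u$, together with its possible switch, costs at most $1$. ∎

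It remains to type $C$ and choose which rungs to switch, so that these switches and the core loops together cost at most $\varepsilon_J$ plus the number of core loops. Write $\alpha,\beta,\gamma$ for the three types.

### 6.2. A junction with a cross

Here we start from $\delta=0$, and we make every core loop cost at most $1$. We use the following consequence of planarity.

**(S)** *A simple closed curve made of a loop and parts of lanes of $J$ cannot separate two ports joined by another loop. Nor can it separate two external ports.*

The second assertion holds because the rest of the network is connected.

**Case 1: a loop $\lambda$ joins some $s\in N$ to $y'$.** The case of a loop from $N'$ to $y$ is symmetric. Let $q_s$ be the quad where $s$ crosses $y$. Draw $q_s$ on the left and $q_0$ on the right:

```
            s     y'
            |     |
         +--|--+--|--+
   wall  #--+-----+-------  y
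         +--|--+--|--+
            |     |
```

Each lane of $C$ has at most three possible restrictions from within $C$: one for each end, and one for its child or the other lane at $q_0$. Type $C$ in order of decreasing distance from $s$ in $X$. Each lane other than $s$ still has an untyped neighbour in $C$ when its turn comes, so it has at most two restrictions. It remains to type $s$.

*Suppose $\lambda$ joins an upper end to a lower end.* Consider the closed curve formed by $\lambda$ and parts of $s$, $y$ and $y'$. It separates the other end of $s$ from all remaining ports of lanes in $C$. By (S), that end is not joined by a loop to $C$. If it is external, then no other lane of $C$ is external. So only $y$ and $y'$ restrict $s$, and a type is available.

*Suppose $\lambda$ joins the two upper ends.* (The case of two lower ends is the same.) Disregard $\lambda$ when typing $s$. If $s$ and $y'$ get different types, $\lambda$ costs $1$.

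If they get the same type, the upper sides of $q_s$ and $q_0$ have the same type and share a colour. So they have the same pair. By (Q2), these sides have different labels. By (Q2) and (P), the number of quads between them along $s$, $\lambda$ and $y'$ is therefore even, where $\lambda$ is counted by its length. Hence $\lambda$ costs $0$.

**Case 2: no loop joins $N$ to $y'$ or $N'$ to $y$.** Give type $\beta$ to $\{y\}\cup N'$ and type $\gamma$ to $\{y'\}\cup N$. Crossing lanes have different types. A core loop can join equal types only if it joins two lanes of $N$ or two lanes of $N'$.

If there is no such loop, change the type of one external lane of $C$, if there is one, to $\alpha$. It is the leader.

Otherwise we may assume that $N=\{s,s'\}$ and that a loop joins $s$ to $s'$. Then $y$ has no ports. This loop and parts of $s,y,s'$ form a closed curve that crosses $y'$ exactly once, and so separates its two ends. By (S), no loop joins two lanes of $N'$, and at most one lane of $\{y'\}\cup N'$ is external.

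Change the type of one of $s,s'$ to $\alpha$, choosing an external one if possible. All core loops now join different types. If the changed lane is external, it is a leader. If not, $C$ has at most one external lane.

With Claim 9, this proves Lemma 8 for a junction with a cross.

### 6.3. A junction with a cycle

Call a lane of $Z$ *adjustable* if it crosses a switchable rung. A lane whose stretch contains a straight quad is adjustable, so by Lemma 7 there are at least four adjustable lanes.

A lane that is a parent of one of its neighbours on $Z$ is also adjustable. Thus a non-adjustable lane is a child of both its neighbours on $Z$. It has no ports, and both these neighbours are adjustable.

**Typing $Z$.** Direct the edges of $Z$ from parent to child. If $Z$ is not a directed cycle, type it greedily, parents before children.

If $Z$ is a directed cycle, every lane of $Z$ is adjustable and has at most one port. There are two cases.

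- If there is no core loop, give type $\alpha$ to one lane, external if possible, and alternate $\beta,\gamma$ on the others.
- Otherwise choose a core loop $\lambda$. Number the lanes $p_1,\dots,p_k$ around $Z$ so that $\lambda$ ends on $p_k$. Type them greedily in this order, disregarding $\lambda$. For $i<k$, the lane $p_i$ is restricted only by its predecessor and its port. The lane $p_k$ is restricted only by $p_{k-1}$ and $p_1$.

Next we arrange that **all three types occur on adjustable lanes**. While some type is missing, give it to an adjustable lane whose current type is shared by another adjustable lane. This creates no new equality of types among adjustable lanes, so it preserves all conditions among them, including the leader condition. Afterwards, retype each non-adjustable lane to differ from its two neighbours on $Z$.

Extend the typing by Claim 9. This determines $\eta$ in (1).

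**Choosing the switches.** To *switch* an adjustable lane means to switch one of its switchable rungs. By (1), we must switch lanes whose types sum to $\eta$.

Suppose first that all core loops join different types. Switch nothing if $\eta=0$, and one lane of type $\eta$ otherwise. This costs at most $1=\varepsilon_J$, as required.

Otherwise $Z$ is a directed cycle, and the only exception is $\lambda$. It joins two lanes $p,p'$ of the same type, say $\alpha$. We must make the switches and $\lambda$ together cost at most $2$.

The lanes $p,p'$ are not adjacent. So $Z-p-p'$ consists of two paths $Z_1,Z_2$, each containing a lane whose type is not $\alpha$. Follow the colours from one port of $\lambda$ to the other along $p$, $Z_1$ and $p'$. A switch on this route complements the final pair exactly when its type is not $\alpha$.

Consequently, there is a number $\sigma\in\{0,1\}$ such that $\lambda$ costs $0$ exactly when the number of switched lanes of type $\beta$ or $\gamma$ in $Z_1$ has parity $\sigma$. We choose the switches as follows.

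- **$\eta=0$.** Switch nothing. The loop costs at most $2$.
- **$\eta\in\{\beta,\gamma\}$.** Switch one lane of type $\beta$ or $\gamma$, taken from $Z_1$ if $\sigma=1$ and from $Z_2$ if $\sigma=0$. If its type is not $\eta$, also switch $p$.
- **$\eta=\alpha$ and $\sigma=0$.** Switch $p$.
- **$\eta=\alpha$ and $\sigma=1$.** Switch a lane of type $\beta$ in one of $Z_1,Z_2$ and a lane of type $\gamma$ in the other. This is possible because both types occur and each path contains at least one of them.

In the last three cases (1) holds, there are at most two switches, and $\lambda$ costs $0$. With Claim 9, this completes the proof of Lemma 8, and hence of Theorem 1. ∎

## 7. Sharpness

Polygons needing $\lfloor(n+h)/4\rfloor$ and $\lfloor 2n/7\rfloor$ vertex guards accompany the conjectures of Shermer and Hoffmann in [10]. We give explicit examples to make Corollary 2(b) self-contained.

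Let $P_0$ have outer boundary
$$(0,0),\ (42,0),\ (42,41),\ (20,41),\ (20,30),\ (0,30)$$
and rectangular holes $[1,11]\times[1,29]$ and $[21,41]\times[10,40]$. It has $14$ vertices and two holes. The table lists eight witness points and all the vertices that see them.

| Witness | Vertices that see it |
|---|---|
| $a_1=(6,0.5)$ | $(0,0),(1,1),(11,1),(42,0)$ |
| $a_2=(0.5,15)$ | $(0,0),(1,1),(1,29),(0,30)$ |
| $a_3=(6,29.5)$ | $(0,30),(1,29),(11,29),(20,30)$ |
| $b_1=(20.5,35)$ | $(20,30),(21,10),(20,41),(21,40)$ |
| $b_2=(31,40.5)$ | $(20,41),(21,40),(41,40),(42,41)$ |
| $b_3=(41.5,25)$ | $(42,41),(41,40),(41,10),(42,0)$ |
| $c_1=(12,20)$ | $(11,1),(11,29),(20,30),(21,10)$ |
| $c_2=(31,9)$ | $(11,1),(21,10),(41,10),(42,0)$ |

A vertex that sees $a_2$ sees only one other witness, either $a_1$ or $a_3$. Likewise, a vertex that sees $b_2$ sees only one other witness, either $b_1$ or $b_3$. With three guards, the third would have to see $c_1$, $c_2$, some $a_i$ and some $b_j$. No vertex does. So $P_0$ needs four vertex guards.

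We use four kinds of blocks:

| Block | Vertices | Holes | Guards needed |
|---|---|---|---|
| $P_0$ | 14 | 2 | 4 |
| Square with a square hole | 8 | 1 | 2 |
| L-shape | 6 | 0 | 1 |
| Rectangle | 4 | 0 | 1 |

Each block has a bottom edge spanning its full width, and its lower bound is certified by finitely many witnesses above that edge.

Place blocks side by side on the $x$-axis, with unit gaps. Join consecutive blocks by corridors of height $\epsilon$ along the axis. This only raises the adjacent bottom corners by $\epsilon$, so the numbers of vertices and holes add. For small $\epsilon$, no vertex sees a witness in another block, and no raised corner sees a new witness. Hence the lower bounds add too.

Let $n\ge7h+4$ be even. Take $\lfloor h/2\rfloor$ copies of $P_0$, and one square with a hole if $h$ is odd. Use rectangles and at most one L-shape for the remaining vertices.

For even $h$, the resulting polygon needs
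$$2h+\lfloor (n-7h)/4\rfloor=\lfloor(n+h)/4\rfloor$$
vertex guards. For odd $h$, it needs
$$2h+\lfloor(n-7h-1)/4\rfloor=\lfloor(n+h-1)/4\rfloor,$$
which equals $\lfloor(n+h)/4\rfloor$ because $n+h$ is odd. This proves Corollary 2(b). ∎

## References

1. A. Aggarwal, *The art gallery theorem: its variations, applications, and algorithmic aspects*, Ph.D. thesis, Johns Hopkins University, 1984.
2. S. Fisk, A short proof of Chvátal's watchman theorem, *J. Combin. Theory Ser. B* 24 (1978), 374.
3. E. Győri, F. Hoffmann, K. Kriegel and T. Shermer, Generalized guarding and partitioning for rectilinear polygons, *Comput. Geom.* 6 (1996), 21–44.
4. E. Győri and T. R. Mezei, Partitioning orthogonal polygons into ≤ 8-vertex pieces, with application to an art gallery theorem, arXiv:1509.05227.
5. F. Hoffmann, On the rectilinear art gallery problem, *Proc. ICALP 1990*, Lecture Notes in Comput. Sci. 443, 717–728.
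6. F. Hoffmann and K. Kriegel, A graph-coloring result and its consequences for polygon-guarding problems, *SIAM J. Discrete Math.* 9 (1996), 210–224.
7. J. Kahn, M. Klawe and D. Kleitman, Traditional galleries require fewer watchmen, *SIAM J. Algebraic Discrete Methods* 4 (1983), 194–206.
8. T. S. Michael and V. Pinciu, How to guard orthogonal polygons: diagonal graphs and vertex covers, *Discrete Comput. Geom.* 55 (2016), 410–422.
9. J. O'Rourke, *Art Gallery Theorems and Algorithms*, Oxford University Press, 1987.
10. J. Urrutia, Art gallery and illumination problems, in *Handbook of Computational Geometry*, North-Holland, 2000, 973–1027. See also his problem list *Illumination of Polygons*, www.matem.unam.mx/~urrutia/openprob/Polygons.
11. J. Vuillemin, A unifying look at data structures, *Comm. ACM* 23 (1980), 229–239.
12. P. Żyliński, Orthogonal art galleries with holes: a coloring proof of Aggarwal's theorem, *Electron. J. Combin.* 13 (2006), #R20.
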